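# Exponential turnpike for optimal shapes in linear parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a linear parabolic equation whose source is the characteristic function of a moving set of bounded volume, chosen so that the state tracks a given target over a time horizon $T$. Lance, Trélat and Zuazua conjectured that, away from the initial and final times, the optimal set is exponentially close to the optimal set of the static problem. We prove this for the heat equation and for every target of class $C^{2,\alpha}$ such that the static optimal set exists. For general operators and arbitrary $L^2$ targets, we prove the same estimate on average over time intervals of unit length, even when relaxation occurs. The proofs rest on the quantitative bathtub principle, together with two multiscale estimates that replace the usual nondegeneracy assumption on level sets.

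**Keywords:** turnpike property, shape optimization, parabolic equations, quantitative bathtub principle.

**AMS classification:** 49K20, 49K40, 49Q10, 35K20.

## 1 Introduction

Throughout, $\Omega\subset\mathbb R^d$ is a bounded connected open set with Lipschitz boundary, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm and the inner product of $L^2(\Omega)$. We work with the operator
$$Av=-\operatorname{div}(G\nabla v)+b\cdot\nabla v+b_0v,$$
whose coefficients are smooth on $\overline\Omega$, with $G$ symmetric and positive definite. Its formal adjoint is $A^*$. We assume that, for some $\lambda>0$,
$$\langle Av,v\rangle\ge\lambda\|v\|^2\qquad\forall v\in H^1_0(\Omega).\tag{1}$$
The state and adjoint equations below carry homogeneous Dirichlet conditions.

Fix $L\in(0,1)$, an initial datum $y_0\in L^2(\Omega)$ and a target $y_d\in L^2(\Omega)$. The admissible shapes are
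$$\mathcal U_L=\{\mathbf 1_\omega\mid\omega\subset\Omega\text{ measurable},\ |\omega|\le L|\Omega|\}.$$
The dynamical design problem asks where a source should be placed at each time in order to keep the state close to the target:
$$\boxed{\ \inf\Big\{\int_0^T\|y(t)-y_d\|^2dt\ \Big|\ \partial_ty+Ay=a,\ y(0)=y_0,\ a(t)\in\mathcal U_L\Big\}\ }\tag{$\mathscr P_T$}$$
Its static counterpart is
$$\boxed{\ \inf\big\{\|y-y_d\|^2\ \big|\ Ay=a,\ a\in\mathcal U_L\big\}\ }\tag{$\mathscr P_s$}$$

Optimal shapes need not exist. One therefore relaxes both problems, replacing $\mathcal U_L$ by its weak-star closure
$$\overline{\mathcal U}_L=\Big\{a\in L^\infty(\Omega;[0,1])\ \Big|\ \int_\Omega a\le L|\Omega|\Big\}.$$
This leaves the infima unchanged. The costs are strictly convex in the state, and the state determines the control. Hence the relaxed problems have unique solutions $(a_T,y_T)$ and $(\bar a,\bar y)$, and an optimal shape, if there is one, coincides with the relaxed solution. The adjoint states are defined by
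$$-\partial_tp_T+A^*p_T=y_d-y_T,\quad p_T(T)=0,\qquad\qquad A^*\bar p=y_d-\bar y.$$
The optimality conditions read
$$a_T(t)\in\operatorname*{argmax}_{a\in\overline{\mathcal U}_L}\int_\Omega a\,p_T(t)\quad\text{for a.e. }t,\qquad\qquad\bar a\in\operatorname*{argmax}_{a\in\overline{\mathcal U}_L}\int_\Omega a\,\bar p.\tag{2}$$

These problems were introduced by Lance, Trélat and Zuazua [8]. They gave sufficient conditions for the existence of optimal shapes, and proved integral and measure turnpike properties for the state and the adjoint. For the shapes themselves, they obtained an exponential estimate in the case of a purely terminal cost. For $(\mathscr P_T)$, their simulations led them to the following statement.

**Conjecture** ([8]). *When $a_T(t)=\mathbf 1_{\omega_T(t)}$ and $\bar a=\mathbf 1_{\bar\omega}$ are shapes, there exist $C,\mu>0$ independent of $T$ such that, for a.e. $t\in[0,T]$,*
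$$\|y_T(t)-\bar y\|+\|p_T(t)-\bar p\|+\|a_T(t)-\bar a\|\le C\big(e^{-\mu t}+e^{-\mu(T-t)}\big).\tag{3}$$

Exponential turnpike estimates are classical when the cost is coercive in the control [12, 15, 16]. We refer to [6] for an approach by dissipativity, and to [13, 14] for recent results on other models. In $(\mathscr P_T)$ the control does not appear in the cost, and (2) makes it a discontinuous, possibly multivalued, function of the adjoint. To our knowledge, (3) has remained open.

Our starting point is the method of Mazari-Fouquer, Privat and Trélat [11]. They proved that optimal observation domains converge exponentially in large time, by turning an estimate on a scalar quantity into an $L^1$ estimate through a *quantitative bathtub principle*. This principle goes back to [5, 10], and was used in [10] to obtain an integral turnpike property for a bilinear problem. It requires the relevant level set to be nondegenerate. In our problem that level set belongs to $\bar p$, which is part of the unknown and can be flat on an open set. Most of our work consists in removing this requirement.

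Section 2 contains the statements, some examples and an outline of the argument. Theorem 1 proves the conjecture for the heat equation and all $C^{2,\alpha}$ targets. Theorems 2 and 3 concern general operators and rougher targets. Section 3 contains the proofs, and Section 4 discusses extensions and the cases that remain open.

## 2 Large-time behavior of optimal shapes

### 2.1 Main results

The constants $C$ below may depend on $\Omega,A,L,y_0,y_d$, but never on $T$ or $t$. Since $|a_T-\bar a|\le1$, the $L^1$ and $L^2$ norms of $a_T(t)-\bar a$ can be exchanged in (3), at the price of changing $\mu$.

**Theorem 1.** *Let $A=-\Delta$, $y_0\in L^2(\Omega)$ and $y_d\in C^{2,\alpha}(\overline\Omega)$ with $\alpha\in(0,1)$. If $(\mathscr P_s)$ has an optimal shape, then (3) holds, with $\mu>0$ depending only on $\Omega$ and $\alpha$.*

Nothing is assumed about the regularity of $\bar\omega$ or the level sets of $\bar p$. We do not need $a_T$ to be a shape either.

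**Theorem 2.** *Under (1), there exists $\mu>0$, depending only on $\Omega$ and $A$, such that for all $y_0,y_d\in L^2(\Omega)$,*
$$\|y_T(t)-\bar y\|+\|p_T(t)-\bar p\|\le C\big(e^{-\lambda t}+e^{-\lambda(T-t)}\big)\qquad\forall t\in[0,T],\tag{4}$$
$$\int_t^{t+1}\|a_T(t')-\bar a\|_{L^1(\Omega)}\,dt'\le C\big(e^{-\mu t}+e^{-\mu(T-t)}\big)\qquad\forall t\in[0,T-1].\tag{5}$$

**Theorem 3.** *Under (1), assume one of the following:*

- $\mathbf{(H_-)}$ $\ y_d\le0$ *and* $y_d\not\equiv0$;
- $\mathbf{(H_+)}$ $\ y_d\in H^1(\Omega)$, $\ y_d\ge A^{-1}1$ *and* $A^*1\le0$.

*Then $(\mathscr P_s)$ has an optimal shape and (3) holds.*

**Remark 1.** By (5) and Chebyshev's inequality, (3) holds for all data outside a set of times whose measure in $[t,t+1]$ is itself exponentially small. Theorems 1 and 3 remove these exceptional times.

**Remark 2.** The rate in (4) is optimal. Take $A=-\Delta$, let $\lambda$ be its first eigenvalue, let $y_0>0$ be an associated eigenfunction, and let $y_d\le0$. Then $a_T=\bar a=0$ and $y_T(t)=e^{-\lambda t}y_0$.

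### 2.2 Examples and comments on the hypotheses

**Constant and convex targets.** In the setting of Theorem 1, $\Delta^2\bar p=-\Delta y_d-\bar a$, so $\bar a=-\Delta y_d$ a.e. on any level set of $\bar p$. By (2), $\bar a$ is therefore a shape as soon as $-\Delta y_d\notin(0,1)$ a.e. Theorem 1 thus applies to all constant, harmonic or convex targets of class $C^{2,\alpha}(\overline\Omega)$, for every $L$ and every $y_0$.

**Targets out of reach.** In [8], both optimal shapes are shown to exist for $H^2$ targets lying below, or above, all the states that the controls can produce. Theorem 3 covers these targets. In the second case it requires $A^*1\le0$, which holds whenever $A=-\operatorname{div}(G\nabla\cdot)$.

**Relaxation.** If $y_d=\frac L2A^{-1}1$, then $\bar a\equiv L/2$ and there is no optimal static shape. Estimate (5) still gives strong convergence of the controls.

### 2.3 Comments on the method of proof

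Estimate (4) is the easy part. It follows from a differential inequality for the product of the state and the adjoint, an idea used in [4, 12]. Through the state equation, however, (4) only gives weak convergence of $a_T$.

As in [11], the bathtub principle upgrades this to an $L^1$ estimate away from the level set $\{\bar p=\bar s\}$ at which $\bar a$ switches. If $\nabla\bar p$ did not vanish on that set, the proof would end there. But every $\bar p\in H^1_0(\Omega)$ with $A^*\bar p\in L^2(\Omega)$ is a static adjoint: choose $\bar a$ as in (2) and set $y_d=A^{-1}\bar a+A^*\bar p$. Even the smooth target $y_d=0$ gives $\bar p\equiv0$.

Near the level set, we use the fourth-order equation satisfied by the adjoint. Suppose that two adjoints are $\varepsilon$-close and that the corresponding controls differ at a point $x$. The difference of the adjoints on $B_r(x)$, divided by $r^4$, must then grow by a power of $1/\varepsilon$ as $r$ decreases. This growth takes at least $c\log(1/\varepsilon)$ dyadic scales. We show that, at each of these scales, the set of such points $x$ has a hole. A set with that many holes has measure at most a power of $\varepsilon$.

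We run this argument twice. Proposition 1 is elliptic, and yields (5) and some fractional regularity of $\bar a$. Proposition 2 treats a single time slice of the parabolic system, and rules out the exceptional times.

## 3 Proofs

We write $(\phi)_B$ for the mean value of $\phi$ on $B$, and $M$ for the Hardy–Littlewood maximal operator. We set $\Omega_r=\{x\in\Omega\mid\operatorname{dist}(x,\partial\Omega)>r\}$, so that $|\Omega\setminus\Omega_r|\le Cr$.

For $\phi\in L^2(\Omega)$, let $s(\phi)=\min\{s\ge0\mid|\{\phi>s\}|\le L|\Omega|\}$. By the bathtub principle, every maximizer $a$ of $\int_\Omega a\phi$ over $\overline{\mathcal U}_L$ satisfies
$$\mathbf 1_{\{\phi>s(\phi)\}}\le a\le\mathbf 1_{\{\phi\ge s(\phi)\}},\qquad\text{and}\qquad\int_\Omega a=L|\Omega|\ \text{ if }s(\phi)>0.\tag{6}$$
We set $\bar s=s(\bar p)$, $s_T(t)=s(p_T(t))$ and $u=\bar p-\bar s$.

### 3.1 A bathtub inequality without nondegeneracy

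Consider numbers $N(r)\ge0$ indexed by the dyadic radii $r=2^{-j}\ell$, $j\ge0$, and satisfying $N(r/2)\le CN(r)$. We call $r<\ell$ a *record* if $N(r)\ge N(r')$ for all dyadic $r'\in(r,\ell]$. The running maximum of $N$ is multiplied by at most $C$ at each step. Hence, if $N(\ell)\le CN_1$, if $N$ exceeds $N_2$ at some radius, and if $N_2/N_1$ is large, then
$$\text{there are at least }c\log(N_2/N_1)\text{ records with }N_1\le N(r)\le N_2.\tag{7}$$

The next lemma is a known fact about mean porous sets (see [7]). We include its short proof, based on the Marcinkiewicz integral [17].

**Lemma 1.** *Let $c_0\in(0,1)$ and $n\ge1$. Let $O\subset\mathbb R^m$ be open and bounded, and let $S\subset\mathbb R^m\setminus O$ be measurable. Assume that, for every $x\in S$, there are $n$ distinct dyadic radii $r$ such that $B_r(x)\cap O$ contains a ball of radius $c_0r$. Then $|S|\le C|O|e^{-cn}$, where $C$ and $c$ depend only on $m$ and $c_0$.*

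*Proof.* Let $J(x)=\int_O\operatorname{dist}(x',O^c)\,|x-x'|^{-m-1}dx'$. For $x\in S$, shrink each of the $n$ balls by a factor two. Each shrunken ball contributes at least $c$ to $J(x)$, and lies in the annulus $c_0r/2\le|x-x'|\le r$. These annuli have bounded overlap, so $J\ge cn$ on $S$. By Fubini's theorem and the weak type $(1,1)$ inequality,
$$cn|S|\le C\int_OM\mathbf 1_S\le C\int_0^1\min\Big(|O|,\frac{|S|}\rho\Big)d\rho.$$
The right-hand side is at most $C|O|$, which gives the result for bounded $n$. It is also at most $C|S|(1+\log_+(|O|/|S|))$, which gives the result for large $n$. ∎

**Proposition 1.** *There exist $C>0$ and $\theta\in(0,1)$, depending only on $\Omega$ and $A$, with the following property. If $\varepsilon>0$ and*
$$AA^*v+h=g,\quad hv\ge0,\quad|h|\le1\quad\text{in }\Omega_\varepsilon,\qquad\|v\|_{L^2(\Omega_\varepsilon)}+\|g\|_{L^2(\Omega_\varepsilon)}\le\varepsilon,$$
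*then $\|h\|_{L^1(\Omega_\varepsilon)}\le C\varepsilon^\theta$.*

For a second-order operator, Kato's inequality would give a linear interior bound (see [2]). That argument is not available here, and the statement is closer in spirit to the estimates of Lin [9].

*Proof.* We may assume that $\varepsilon$ is small. By elliptic regularity, $v\in H^4_{\rm loc}(\Omega_\varepsilon)$.

**Energy estimate.** Let $B_{2r}\subset\Omega_\varepsilon$ with $r\le1$, and let $\zeta\in C_c^\infty(B_{2r})$ be a standard cutoff equal to $1$ on $B_r$. We have
$$|A^*(\zeta^4v)-\zeta^4A^*v|\le C\big(r^{-1}\zeta^3|\nabla v|+r^{-2}\zeta^2|v|\big).$$
Testing the equation with $\zeta^4v$ therefore gives, with all integrals over $B_{2r}$,
$$\int\zeta^4\big(|A^*v|^2+|hv|\big)\le C\int\big(r^{-2}\zeta^2|\nabla v|^2+r^{-4}v^2+r^4g^2\big).$$
By ellipticity, $\int\zeta^2|\nabla v|^2\le C\int(\zeta^2|v||A^*v|+r^{-2}v^2)$. Absorbing the term in $A^*v$ by Young's inequality, we obtain
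$$r^{-2}(|\nabla v|^2)_{B_r}+(|hv|)_{B_r}\le C\big(r^{-4}(v^2)_{B_{2r}}+r^4(g^2)_{B_{2r}}\big).\tag{8}$$

**Records.** Set $\ell=\varepsilon^{1/(d+8)}$ and extend $g$ by zero. Let $E$ be the set of points $x\in\Omega_{2\ell}$ that are Lebesgue points of $h$, $g$ and $g^2$, and at which $|h|>\varepsilon^{1/8}$ and $M(g^2)\le\varepsilon$. Since $|\{M(g^2)>\varepsilon\}|\le C\varepsilon$, we have
$$\|h\|_{L^1(\Omega_\varepsilon)}\le|E|+C(\varepsilon^{1/8}+\ell).\tag{9}$$

Fix $x\in E$ and set $N(r)=r^{-8}(v^2)_{B_r(x)}$. Then $N(\ell)\le C\varepsilon$. Testing the equation with a mollifier supported in $B_r(x)$ gives
$$\liminf_{r\to0}N(r)\ge c\,|g(x)-h(x)|^2\ge c\,\varepsilon^{1/4}.$$
By (7), we can select $n=\lfloor c\log(1/\varepsilon)\rfloor$ records with $\varepsilon\le N(r)\le\varepsilon^{1/2}$. For such a record, set $V^2=(v^2)_{B_r(x)}=r^8N(r)$. Since $N(2r)\le N(r)$ and $(g^2)_{B_{2r}(x)}\le\varepsilon\le N(r)$, estimate (8) becomes
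$$(|\nabla v|^2)_{B_r(x)}\le CV^2r^{-2},\qquad(|hv|)_{B_r(x)}\le CV^2r^{-4}\le CV\varepsilon^{1/4}.\tag{10}$$

**Holes along rays.** By (10) and Sobolev's inequality, $(|v|^\kappa)_{B_r(x)}\le CV^\kappa$ for some $\kappa>2$. By Hölder's inequality, the set $\{|v|\ge V/2\}$ then fills a fixed fraction of $B_r(x)$. It also fills a fixed fraction of $B_r(x)\setminus B_{c_1r}(x)$, for a small constant $c_1>0$.

We pass to polar coordinates around $x$ and apply Chebyshev's inequality to (10). For a fixed fraction $c_2>0$ of the directions $\nu\in\mathbb S^{d-1}$, the function $v$ is absolutely continuous on the segment $\Sigma=\{x+\rho\nu\mid c_1r<\rho<r\}$, and
$$\sup_\Sigma|v|\ge\frac V2,\qquad\int_\Sigma|\nabla v|^2\le\frac{CV^2}r,\qquad\int_\Sigma|hv|\le CV\varepsilon^{1/4}r.$$
The first two bounds give an open interval $I\subset\Sigma$ of length $c_3r$ on which $|v|\ge V/4$. Since $|h|>\varepsilon^{1/8}$ on $E$, the third gives
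$$\mathcal H^1(E\cap I)\le C_1\varepsilon^{1/8}\,\mathcal H^1(I).\tag{11}$$

**Conclusion.** For each $x\in E$, a fraction at least $c_2/2$ of the directions are thus suitable for at least $c_2n/2$ records. By Fubini's theorem, there exist a direction $\nu$ and a set $E'\subset E$, with $|E'|\ge c_2|E|/2$, such that $\nu$ is suitable for at least $c_2n/2$ records of every $x\in E'$.

On a line parallel to $\nu$, let $O$ be the union of all open intervals $I\subset\Omega$ satisfying (11). Any compact subset of $O$ is covered by finitely many of these intervals with overlap at most two. Hence $\mathcal H^1(E\cap O)\le C\varepsilon^{1/8}$. By Lemma 1 with $m=1$, the points of $E'\setminus O$ on this line form a set of length at most $Ce^{-cn}$. Integrating over the lines gives $|E|\le C(\varepsilon^{1/8}+e^{-cn})$, and we conclude by (9). ∎

**Corollary 1.** *For $i=1,2$, let $\phi_i\in L^2(\Omega)$ and let $a_i$ maximize $\int_\Omega a\phi_i$ over $\overline{\mathcal U}_L$. Set $q=\phi_1-\phi_2$ and $h=a_1-a_2$. If $g=AA^*q+h$ belongs to $L^2(\Omega)$, then*
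$$\|h\|_{L^1(\Omega)}\le C(\|q\|+\|g\|)^{\theta/2}.$$

*Proof.* We may assume that $\varepsilon=\|q\|+\|g\|$ lies in $(0,1)$. Let $\sigma=s(\phi_1)-s(\phi_2)$. By (6), we have $h(q-\sigma)\ge0$ a.e. and $\sigma\int_\Omega h\ge0$.

If $\sigma\ge\sqrt\varepsilon$, then $\int|h|\le2\int h_+\le2|\{q\ge\sqrt\varepsilon\}|\le2\varepsilon$. The case $\sigma\le-\sqrt\varepsilon$ is symmetric. If $|\sigma|<\sqrt\varepsilon$, we apply Proposition 1 to $v=q-\sigma$, with right-hand side $g-\sigma AA^*1$ and with $C\sqrt\varepsilon$ in place of $\varepsilon$. The remaining boundary layer has measure at most $C\sqrt\varepsilon$. ∎

### 3.2 Proof of Theorem 2

From now on we set
$$z=y_T-\bar y,\qquad q=p_T-\bar p,\qquad h=a_T-\bar a,\qquad e_T(t)=e^{-\lambda t}+e^{-\lambda(T-t)}.$$
The state and adjoint equations, together with (2), give
$$\partial_tz=-Az+h,\qquad\partial_tq=A^*q+z,\qquad\langle h,q\rangle\ge0.\tag{12}$$
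Since $|h|\le1$, assumption (1) shows that $\|z(t)\|$, and then $\|q(t)\|$, are bounded independently of $t$ and $T$. It therefore suffices to consider $t\in[5,T-5]$. We write $I_k=(t-k,t+k)$.

**Integral estimate.** Let $\Phi=\langle z+\lambda q,q\rangle$. By (12) and (1),
$$\Phi'=\langle h,q\rangle+\|z\|^2+2\lambda\langle A^*q+z,q\rangle\ge\|z+\lambda q\|^2+\lambda^2\|q\|^2\ge2\lambda|\Phi|.\tag{13}$$
It follows that $e^{-2\lambda t}\Phi(0)\le\Phi(t)\le e^{-2\lambda(T-t)}\Phi(T)$, so $|\Phi|\le Ce_T^2$ on $[0,T]$. Integrating (13) over $I_5$ yields
$$\|z\|_{L^2(I_5\times\Omega)}+\|q\|_{L^2(I_5\times\Omega)}\le Ce_T(t).$$

**Time derivatives.** We use the standard energy estimate for a solution $\phi$ of $-\partial_t\phi+A^*\phi=\psi$ with Dirichlet conditions. The $L^2$ norms of $\partial_t\phi$, $\nabla\phi$ and $A^*\phi$ on a time interval are bounded by those of $\phi$ and $\psi$ on a slightly larger one. The same then holds for $A\phi$, because $A-A^*$ has order one. Taking $\phi=q$, we get $\|\partial_tq\|_{L^2(I_4\times\Omega)}\le Ce_T(t)$.

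We now compare the solution with its time translates, as is usual for monotone evolution equations [1]. Let $\tilde z,\tilde q,\tilde h$ be the difference quotients in time of $z,q,h$, with a small step. They satisfy (12), the inequality coming from (2) at two different times. Hence they also satisfy (13).

We multiply the first inequality in (13) by $\chi^2$, where $\chi\in C_c^\infty(I_4)$ equals $1$ on $I_3$. An integration by parts and the Cauchy–Schwarz inequality give
$$\int\chi^2\|\tilde z+\lambda\tilde q\|^2\le4\int(\chi')^2\|\tilde q\|^2\le Ce_T(t)^2.$$
Applying the energy estimate to $\tilde q$ and letting the step tend to zero, we obtain
$$\|\partial_tz\|_{L^2(I_2\times\Omega)}+\|A\partial_tq\|_{L^2(I_2\times\Omega)}\le Ce_T(t).\tag{14}$$
In particular $z$ and $q$ are bounded by $Ce_T(t)$ in $H^1(I_2;L^2(\Omega))$, which proves (4).

**The control.** By (12), at almost every time,
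$$AA^*q+h=\partial_tz+A\partial_tq.$$
Corollary 1 gives $\|h\|_{L^1(\Omega)}\le C(\|q\|+\|\partial_tz\|+\|A\partial_tq\|)^{\theta/2}$. We integrate over $(t,t+1)$ and use (4), (14) and Jensen's inequality. This proves (5) with $\mu=\lambda\theta/2$. ∎

### 3.3 Proof of Theorem 3

The following form of the quantitative bathtub principle is obtained as in [5, 11].

**Lemma 2.** *For a.e. $t\in[0,T]$ and every $\delta>0$,*
$$\delta\int_{\{|u|>\delta\}}|h(t)|+\bar s\,\Big|\int_\Omega h(t)\Big|\le Ce_T(t).$$

*Proof.* By (6), we have $hu\le0$ and $\bar s\int_\Omega h\le0$. By (2), we have $\langle h,p_T\rangle\ge0$. Therefore
$$\int_\Omega|h||u|+\bar s\,\Big|\int_\Omega h\Big|=-\langle h,\bar p\rangle\le\langle h,q\rangle,$$
and we conclude by (4). ∎

It remains to understand the set $\{|u|\le\delta\}$. The derivatives of a Sobolev function vanish a.e. on its level sets, and the next lemma quantifies this fact.

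**Lemma 3.** *Let $m\ge1$ and $\gamma\in(0,1)$. Assume that $u\in H^m_{\rm loc}(\Omega)$ and that, for all small $\ell>0$,*
$$\|D^mu(\cdot+\xi)-D^mu\|_{L^2(\Omega_{\ell^\gamma})}\le\ell^\gamma\qquad\text{whenever }|\xi|\le\ell.\tag{15}$$
*Set $\beta=\gamma/(4m+5)$. For all small $\ell$, there is a set $F\subset\Omega_\ell$ such that $|\{|u|\le\ell^{m+1}\}\setminus F|\le\ell^\beta$ and*
$$(|u|)_{B_\ell(x)}\le\ell^{m+\beta},\qquad|D^mu(x)|\le\ell^\beta\qquad\forall x\in F.$$

*Proof.* Let $Z=\{|u|\le\ell^{m+1}\}$ and $\rho=\ell^{\gamma/(4m+4)}$. Define $F$ as the set of points $x\in Z\cap\Omega_{\ell^\gamma}$ such that
$$\big(|D^mu-D^mu(x)|\big)_{B_\ell(x)}\le\ell^{\gamma/2}\qquad\text{and}\qquad|Z\cap B_\ell(x)|\ge\rho|B_\ell|.$$
By (15) and Chebyshev's inequality, the first condition fails on a set of measure at most $\ell^\gamma$. The points of $Z$ where the second condition fails are covered by at most $C\ell^{-d}$ balls of radius $\ell$ centered at such points, so they have measure at most $C\rho$. Thus $|Z\setminus F|\le\ell^\beta$ for small $\ell$.

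Let $x\in F$ and $B=B_\ell(x)$. By Poincaré's inequality, there is a polynomial $\pi$ of degree at most $m$ with $D^m\pi=D^mu(x)$ and $(|u-\pi|)_B\le C\ell^{m+\gamma/2}$. Consequently $|\pi|\le C\rho^{-1}\ell^{m+\gamma/2}$ on a set $S\subset Z\cap B$ with $|S|\ge\rho|B|/2$. The Remez inequality of [3] states that
$$\sup_B|\pi|\le(4d|B|/|S|)^m\sup_S|\pi|.$$
Hence $\sup_B|\pi|\le C\ell^{m+\gamma/4}$, and so $|D^m\pi|\le C\ell^{\gamma/4}$. Both estimates follow. ∎

We now prove Theorem 3. It is enough to show that, for some $\kappa>0$,
$$|\{|u|\le\delta\}|\le C\delta^\kappa\qquad\forall\delta>0.\tag{16}$$
Indeed, $\bar a$ is then a shape by (6). Moreover, Lemma 2 gives $\|h(t)\|_{L^1(\Omega)}\le C(\delta^\kappa+e_T(t)/\delta)$, and the choice $\delta=e_T(t)^{1/2}$ yields (3).

By (1), the operators $A$ and $A^*$ satisfy the maximum principle. Furthermore, any nonzero nonnegative supersolution is bounded below by $c\operatorname{dist}(\cdot,\partial\Omega)^K$ for some $c,K>0$. This follows from the weak Harnack inequality along chains of balls, since $\Omega$ is Lipschitz and connected.

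Under $\mathbf{(H_-)}$, all static states are nonnegative, so $\bar a=0$. Then $A^*\bar p=y_d\le0$ and $\bar s=0$. The lower bound applies to $-u=-\bar p$ and gives (16).

Under $\mathbf{(H_+)}$, we have
$$A^*u=y_d-\bar y-\bar sA^*1\ge A^{-1}(1-\bar a)\ge c\operatorname{dist}(\cdot,\partial\Omega)^K.\tag{17}$$
Since $A^*u\in H^1(\Omega)$, interior regularity gives $\|D^3u\|_{L^2(\Omega_r)}\le Cr^{-3}$. Hence (15) holds with $m=2$ and $\gamma=1/5$. For $x\in F$, we test (17) with a mollifier supported in $B_{\ell/2}(x)$ and find $\operatorname{dist}(x,\partial\Omega)^K\le C\ell^\beta$. Therefore $|\{|u|\le\ell^3\}|\le\ell^\beta+C\ell^{\beta/K}$, which is (16). ∎

### 3.4 Proof of Theorem 1

We now take $A=-\Delta$ and set $f=-\Delta y_d\in C^{0,\alpha}(\overline\Omega)$. Define
$$\mathcal P=(\partial_t-\Delta)(-\partial_t-\Delta)=\Delta^2-\partial_t^2.$$
Then
$$\Delta^2u=f-\bar a,\qquad\mathcal Pp_T=f-a_T.\tag{18}$$
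Estimate (16) may fail, so we need to control $a_T(t)$, at a fixed time, on the region where $u$ is flat. We write $Q_r(t,x)=(t-r^2,t+r^2)\times B_r(x)$.

**Proposition 2.** *There exist $C,\theta_1>0$, depending only on $\Omega$, with the following property. Let $\ell,\eta\in(0,1)$ and $t_0\in\mathbb R$, and let $E\subset\Omega$ be measurable. On the union of the cylinders $Q_\ell(t_0,x)$, $x\in E$, let $w$ be continuous and $k$ be bounded and measurable, with*
$$\mathcal Pw\le\eta-k,\qquad k\ge\mathbf 1_{\{w>0\}}.$$
*Assume that, for a.e. $x\in E$,*
$$w(t_0,x)\ge0,\qquad(|w|)_{Q_\ell(t_0,x)}\le\eta\ell^4,\qquad\limsup_{r\to0}\,(k)_{Q_r(t_0,x)}\ge\eta^{1/8}.$$
*Then $|E|\le C\eta^{\theta_1}$.*

*Proof.* We may assume that $\eta$ is small and that the hypotheses hold at every point of $E$. Fix $x\in E$ and set $N(r)=r^{-4}(|w|)_{Q_r(t_0,x)}$. Testing the differential inequality with a cutoff gives
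$$(k)_{Q_{r/2}(t_0,x)}\le C(N(r)+\eta).\tag{19}$$
Hence $N$ exceeds $\eta^{1/4}$ at some dyadic radius, whereas $N(\ell)\le\eta$. By (7), there are at least $c\log(1/\eta)$ records with $\eta^{1/2}\le N(r)\le\eta^{1/4}$.

We claim that there is $R=R(d)\ge 2$ such that, if $\eta\le1/R$ and $r$ is such a record, then $B_{Rr}(x)\cap B_\ell(x)$ contains a ball of radius $r/R$ on which $w(t_0,\cdot)<0$. These balls are disjoint from $E$, so the proposition follows from the claim and Lemma 1.

**Blow-up.** If the claim is false, take a counterexample for each $R=j$ and rescale it:
$$W_j(t,x')=\frac{w(t_0+r^2t,\ x+rx')}{r^4N(r)}.$$
Since $\eta^{1/2}\le N(r)\le(\ell/r)^{d+6}\eta$, the domains of the $W_j$ exhaust $\mathbb R^{1+d}$. Write $Q_\rho=Q_\rho(0,0)$. For every fixed $\rho\ge1$ and large $j$, the record property and (19) give
$$(|W_j|)_{Q_1}=1,\qquad(|W_j|)_{Q_\rho}\le C\rho^4,\qquad\mathcal PW_j\le j^{-1/2},\qquad|\{W_j>0\}\cap Q_\rho|\to0.\tag{20}$$
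Moreover, every point of $\mathbb R^d$ is a limit of points $x_j$ with $W_j(0,x_j)\ge0$.

**Compactness.** By (20), the $\mathcal PW_j$ form a locally bounded sequence of measures. Let $\Gamma$ be the heat kernel, extended by zero for $t\le0$, and let $\check\Gamma(t,x)=\Gamma(-t,x)$. Fix a cylinder $Q=Q_\rho$ and a cutoff $\chi\ge0$ equal to $1$ on $Q$.

Set $Z_j=(-\partial_t-\Delta)W_j$. The function $Z_j-\Gamma*(\chi\mathcal PW_j)$ solves the heat equation in $Q$ and is bounded in the sense of distributions, so it is locally bounded in $Q$. The potential $\Gamma*(\chi\mathcal PW_j)$ is bounded in $L^1_{\rm loc}$ and is at most $\Gamma*\chi$. Since $Q$ is arbitrary, $Z_j$ is bounded in $L^1_{\rm loc}$ and locally bounded from above.

Choose a constant $C_Q$ such that $m_j=\chi(C_Q-Z_j)\ge0$ for all large $j$. Then
$$W_j=H_j-\check\Gamma*m_j\qquad\text{a.e. in }Q,$$
where $H_j$ solves $(-\partial_t-\Delta)H_j=C_Q$ and is bounded in $L^1(Q)$. Along a subsequence, $m_j$ converges weakly to a measure $m\ge0$ and $H_j\to H$ locally uniformly. Since $\check\Gamma\in L^1_{\rm loc}$, we also have $\check\Gamma*m_j\to\check\Gamma*m$ in $L^1_{\rm loc}$. By a diagonal argument, $W_j\to W$ in $L^1_{\rm loc}(\mathbb R^{1+d})$, and
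$$W\le0,\qquad\mathcal PW\le0,\qquad(|W|)_{Q_1}=1,\qquad(|W|)_{Q_\rho}\le C\rho^4\quad\forall\rho\ge1.$$

**The trace of $W$ vanishes.** The kernel $\check\Gamma$ is nonnegative and lower semicontinuous, and $W_j$ is continuous. Hence $W_j\le H_j-\check\Gamma*m_j$ at every point of $Q$. Evaluating at $(0,x_j)$ and using lower semicontinuity again, we get $(H-\check\Gamma*m)(0,\cdot)\ge0$ in $B_\rho$.

For $\phi\in C_c^\infty(B_\rho)$ with $\phi\ge0$, the function
$$t\longmapsto\int\phi\,(\check\Gamma*m)(t,\cdot)=\int_{\{t'>t\}}\big(e^{(t'-t)\Delta}\phi\big)(x)\,dm(t',x)$$
is right-continuous. Thus $\int\phi\,W(t,\cdot)$ has a nonnegative essential limit as $t\downarrow0$. Since $W\le0$ and $\rho$ is arbitrary, $W(t,\cdot)\to0$ in $L^1_{\rm loc}(\mathbb R^d)$ as $t\downarrow0$, outside a null set of times.

**Contradiction.** For $i=1,2$, let $\zeta_i(x)=\exp(-i\sqrt{1+|x|^2})$ and $J_i(t)=-\int\zeta_iW(t,\cdot)\ge0$. We have $|\Delta^2\zeta_i|\le C\zeta_i$, and the growth bound on $W$ allows us to test $\mathcal PW\le0$ with $\zeta_i$. This gives $J_i''\le CJ_i$ in the sense of distributions. In particular, $J_1$ and $J_2$ have continuous representatives.

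The local boundedness of $J_1$ controls the tails of the integral defining $J_2$, uniformly for $t$ near $0$. The previous step then gives $J_2(0)=0$. By the strong maximum principle in one variable, $J_2\equiv0$. Hence $W\equiv0$, which contradicts $(|W|)_{Q_1}=1$. ∎

We can now prove the theorem. By (4), only $\|h(t)\|_{L^1(\Omega)}$ has to be estimated.

**Regularity of the static solution.** Let $|\xi|\le\ell$ and $v=u(\cdot+\xi)-u$. By (18),
$$\Delta^2v+\big(\bar a(\cdot+\xi)-\bar a\big)=f(\cdot+\xi)-f\qquad\text{in }\Omega_\ell.$$
By (6), we have $(\bar a(\cdot+\xi)-\bar a)\,v\ge0$. Since $u\in H^1(\Omega)$, Proposition 1 applies with $\varepsilon=C\ell^\alpha$ and gives
$$\|\bar a(\cdot+\xi)-\bar a\|_{L^2(\Omega_\varepsilon)}\le C\ell^{\alpha\theta/2}.$$
By interior regularity, $\|D^4v\|_{L^2(\Omega_r)}\le Cr^{-4}\ell^{\alpha\theta/2}$ for $2\varepsilon\le r\le1$. Hence (15) holds with $m=4$ and $\gamma=\alpha\theta/11$. Let $\beta<\alpha$ be the exponent given by Lemma 3.

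**Reduction to the flat region.** Fix a time $t_1$. We may assume that $e_T(t_1)$ is as small as we wish, since (3) is trivial otherwise. Define $\ell$ and $\eta$ by
$$\ell^{d+10}=e_T(t_1),\qquad\eta=\ell^{\beta/2},$$
and let $F$ be the set given by Lemma 3. Since $\bar a$ is a shape, $F$ is the union of $F_0=F\cap\{\bar a=0\}$ and $F_1=F\cap\{\bar a=1\}$. Lemma 2 with $\delta=\ell^5$ gives
$$\int_{\Omega\setminus F}|h(t)|\le\eta\qquad\text{for a.e. }t\in[t_1-2,t_1+2].\tag{21}$$

For a.e. $x\in F_i$, we have $|f(x)-i|=|\Delta^2u(x)|\le C\ell^\beta$. The same bound then holds for $|f-i|$ on $B_\ell(x)$. By (4), we also have $(|q(t)|)_{B_\ell(x)}\le\ell^5$ for $|t-t_1|\le2$. Since $p_T-\bar s=u+q$, it follows that for $|t_0-t_1|\le1$ and a.e. $x\in F_i$,
$$(|p_T-\bar s|)_{Q_\ell(t_0,x)}\le\frac{\eta\ell^4}2,\qquad|\mathcal Pp_T-(i-a_T)|\le\frac\eta2\quad\text{in }Q_\ell(t_0,x).\tag{22}$$
The function $p_T$ is continuous in $(0,T)\times\Omega$, by interior parabolic regularity.

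For almost every $t_0\in[t_1-1,t_1+1]$, condition (2) holds and, for a.e. $x$, the point $(t_0,x)$ is a Lebesgue point of $a_T$ with respect to the cylinders $Q_r$. For such $t_0$, set
$$E_0=\{x\in F_0\mid a_T(t_0,x)\ge\eta^{1/8}\},\qquad E_1=\{x\in F_1\mid1-a_T(t_0,x)\ge\eta^{1/8}\}.$$
By (6), we have $p_T(t_0)\ge s_T(t_0)$ a.e. on $E_0$ and $p_T(t_0)\le s_T(t_0)$ a.e. on $E_1$. By (21),
$$\int_\Omega h(t_0)_+\le|E_0|+C\eta^{1/8},\qquad\int_\Omega h(t_0)_-\le|E_1|+C\eta^{1/8}.\tag{23}$$
We call a quantity *small* if it is at most $C\eta^\kappa$, with $\kappa=\min(1/8,\theta_1/2)$. Since $\eta$ is a fixed power of $e_T(t_1)$, it suffices to show that both integrals in (23) are small.

**One of the two integrals is small.** We eliminate the unknown level $s_T(t)$ by comparing $p_T$ with its spatial translates. For $\xi\in\mathbb R^d$, set
$$E=E_0\cap(E_1-\xi),\qquad w(t,x)=p_T(t,x)-p_T(t,x+\xi),\qquad k(t,x)=a_T(t,x)+1-a_T(t,x+\xi).$$
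Clearly $k\ge0$. If $w(t,x)>0$, then $p_T(t,x)>s_T(t)$ or $p_T(t,x+\xi)<s_T(t)$, so $k(t,x)\ge1$ by (6). The other hypotheses of Proposition 2 follow from (22) and from the definition of $E_0$ and $E_1$.

Therefore $|E_0\cap(E_1-\xi)|\le C\eta^{\theta_1}$. Integrating over $|\xi|\le\operatorname{diam}\Omega$ gives $|E_0||E_1|\le C\eta^{\theta_1}$. Hence the smaller of the two integrals in (23) is small.

**The case $\bar s>0$.** By Lemma 2, $|\int_\Omega h(t_0)|$ is small. Both integrals are therefore small.

**The case $\bar s=0$: negative part.** If $s_T(t_0)>0$, then $\int_\Omega h(t_0)\ge0$ by (6), so $\int_\Omega h(t_0)_-$ is the smaller of the two integrals. If $s_T(t_0)=0$, we apply Proposition 2 with $E=E_1$, $w=-p_T$ and $k=1-a_T$. This is allowed because $p_T<0$ implies $a_T=0$.

In both cases $\int_\Omega h(t_0)_-$ is small. If $\int_\Omega\bar a=L|\Omega|$, then $\int_\Omega h(t_0)\le0$, and the proof is complete.

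**The case $\bar s=0$ and $\int_\Omega\bar a<L|\Omega|$: positive part.** We show that $s_T(t_1)=0$ whenever $e_T(t_1)$ is small enough.

First, $s_T$ is continuous on $(0,T)$. Indeed, $|\{p_T(t)>s\}|>L|\Omega|$ for $0\le s<s_T(t)$, by definition. For $s>s_T(t)$ we have $|\{p_T(t)>s\}|<L|\Omega|$. Otherwise the continuous function $p_T(t)$ would take values on both sides of the interval $(s_T(t),s)$ and none inside it, which is impossible on the connected set $\Omega$. Since $p_T\in C([0,T];L^2(\Omega))$, these two strict inequalities give the continuity of $s_T$.

Second, $s_T\le\ell^5$ on $[t_1-1,t_1+1]$, because for small $\ell$
$$|\{p_T(t)>\ell^5\}|\le\int_\Omega\bar a+\ell^{-10}\|q(t)\|^2\le L|\Omega|.$$

Suppose now that $s_T(t_1)>0$. Let $s_0>0$ be the maximum of $s_T(t)-4\ell^5(t-t_1)^2$ over $[t_1-1,t_1+1]$. It is attained at some $t_*$ with $|t_*-t_1|<1/2$. The parabola $\varphi(t)=s_0+4\ell^5(t-t_1)^2$ lies above $s_T$ on this interval and touches it at $t_*$. In particular, $s_T>0$ near $t_*$.

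Let $a_*$ be a weak-star limit, along a sequence $r\to0$, of the time averages of $a_T$ over $(t_*-r^2,t_*+r^2)$. It is also the weak-star limit of $x\mapsto(a_T)_{Q_r(t_*,x)}$, with $a_T$ extended by zero. Hence
$$a_*(x)\le\limsup_{r\to0}\,(a_T)_{Q_r(t_*,x)}\qquad\text{for a.e. }x.$$
By (6), (21) and the continuity of $p_T$ and $s_T$,
$$\int_\Omega a_*=L|\Omega|,\qquad\int_{\Omega\setminus F}|a_*-\bar a|\le\eta,\qquad a_*=0\ \text{ a.e. on }\{p_T(t_*)<\varphi(t_*)\}.$$
We apply Proposition 2 at time $t_*$, with $E=\{x\in F_0\mid a_*(x)\ge\eta^{1/8}\}$, $w=p_T-\varphi$ and $k=a_T$. Its hypotheses follow from (22), since $s_T\le\varphi\le5\ell^5$ and $\varphi''=8\ell^5$. We obtain
$$L|\Omega|-\int_\Omega\bar a=\int_\Omega(a_*-\bar a)\le\eta+\int_{F_0}a_*\le\eta+C\eta^{1/8}+C\eta^{\theta_1}.$$
The left-hand side is a fixed positive number, so this is impossible for small $\eta$.

Thus $s_T$ vanishes wherever $e_T$ is small enough, and we may assume that it vanishes on $[t_1-2,t_1+2]$. Proposition 2 then applies at time $t_0$, with $E=E_0$, $w=p_T$ and $k=a_T$. Hence $\int_\Omega h(t_0)_+$ is small. This completes the proof of Theorem 1. ∎

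## 4 Concluding remarks

We have proved the exponential shape turnpike conjectured in [8] for the heat equation with $C^{2,\alpha}$ targets, and its time-averaged form for general operators and all $L^2$ data. We end with two consequences of the proofs and some open questions.

### 4.1 Stability of the static design

Let $y_d^1,y_d^2\in H^2(\Omega)$, with static solutions $(\bar a^i,\bar y^i,\bar p^i)$. Each $\bar y^i$ is the projection of $y_d^i$ onto the convex set $A^{-1}\overline{\mathcal U}_L$, so $\|\bar p^1-\bar p^2\|\le C\|y_d^1-y_d^2\|$. In addition,
$$AA^*(\bar p^1-\bar p^2)+\bar a^1-\bar a^2=A(y_d^1-y_d^2).$$
Corollary 1 therefore gives, with no assumption on level sets,
$$\|\bar a^1-\bar a^2\|_{L^1(\Omega)}\le C\|y_d^1-y_d^2\|_{H^2(\Omega)}^{\theta/2}.$$

### 4.2 Terminal costs

The condition $p_T(T)=0$ was used only to bound $\|q(t)\|$ uniformly in $t$ and $T$. The three theorems therefore remain true if a fixed nonnegative multiple of $\|y(T)-y_d\|^2$ is added to the cost in $(\mathscr P_T)$.

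### 4.3 Remaining questions

(i) Outside the hypotheses of Theorems 1 and 3, we obtain (4) and (5), but we do not prove that the exceptional times of Remark 1 are absent. This concerns rough targets, relaxed static solutions, and general operators with targets that satisfy neither $\mathbf{(H_-)}$ nor $\mathbf{(H_+)}$.

(ii) The rate for the state and the adjoint is optimal, but the rate for the shapes comes from Propositions 1 and 2 and is not explicit. What is its best value?

(iii) If $(\mathscr P_s)$ has an optimal shape, is $a_T(t)$ a shape for all $t$ far enough from $0$ and $T$?
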